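\documentclass{amsart}
\usepackage{amssymb, hyperref}

\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\cp}{\mathbin{\square}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\col}{col}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{restatemain}{Theorem \ref{thm:main}}
\newtheorem*{restateupper}{Theorem \ref{thm:upper}}

\title{A note on list-coloring Cartesian products of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In 2006, Borowiecki, Jendrol', Kr\'al', and Mi\v{s}kuf conjectured that the list-chromatic number of a Cartesian product is at most a constant times the sum of the list-chromatic numbers of its factors. We disprove this conjecture. There is a constant $c>0$ such that, for every large $k$, some graph $G$ has $\chi(G)=\chi_\ell(G)=k$ and $\chi_\ell(G\cp G)\geq ck\log k$. The graph is obtained by overlaying sparse versions of the complete multipartite graphs defined by the parallel classes of an affine space.
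\end{abstract}

\maketitle

\section{Introduction}
A graph $G$ is \emph{$k$-choosable} if, whenever each vertex is given a list of $k$ colors, $G$ has a proper coloring from the lists. The smallest such $k$ is the \emph{list-chromatic number} $\chi_\ell(G)$, and $G$ is \emph{chromatic-choosable} when this number equals $\chi(G)$. The \emph{coloring number} $\col(G)$ is one more than the degeneracy of $G$. The \emph{Cartesian product} $G\cp H$ has vertex set $V(G)\times V(H)$, and two pairs are adjacent when they agree in one coordinate and are adjacent in the other. Logarithms are natural.

Sabidussi \cite{S} showed that $\chi(G\cp H)=\max\{\chi(G),\chi(H)\}$. By Galvin's theorem \cite{G}, the same formula holds for $\chi_\ell$ when both factors are complete, but it fails in general. Borowiecki, Jendrol', Kr\'al', and Mi\v{s}kuf \cite{BJKM} proved that $\chi_\ell(G\cp H)\leq\chi_\ell(G)+\col(H)-1$, with equality when $H$ is a sufficiently unbalanced complete bipartite graph; see Kaul and Mudrock \cite{KM} for more on when this bound is attained. It was conjectured in \cite{BJKM} that there is a constant $C$ such that all graphs $G$ and $H$ satisfy
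\[ \chi_\ell(G\cp H)\leq C\bigl(\chi_\ell(G)+\chi_\ell(H)\bigr). \]
We show that the conjecture is false, even for the product of a chromatic-choosable graph with itself.

\begin{restatemain}
There is a constant $c>0$ such that, for every sufficiently large $k$, some graph $G$ on at most $2^k$ vertices has $\chi(G)=\chi_\ell(G)=k$ and
\[ \chi_\ell(G\cp G)\geq ck\log k. \]
\end{restatemain}

Our starting point is the work of Kosar, Petrickova, Reiniger, and Yeager \cite{KPRY} on distance powers of graphs, which builds on that of Kim and Park \cite{KP}. They use the parallel classes of an affine plane to place a complete multipartite graph inside a power of a sparse graph. They then apply Alon's theorem \cite{A1} that the complete $r$-partite graph with parts of size $s$ has list-chromatic number $\Theta(r\log s)$ for $r,s\geq2$. We use parallel classes of many dimensions in one affine space, and balance the corresponding multipartite graphs so that $r\log s$ is the same in every dimension. In one factor, a color can serve all dimensions at once. In the product it can serve only a bounded number of them on average, so the costs of the dimensions add up.

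Write $f(k)$ for the maximum of $\chi_\ell(G\cp H)$ over all $k$-choosable graphs $G$ and $H$. The examples in \cite{BJKM} give $f(k)\geq2k-1$, and we know of no earlier superlinear lower bound. The upper bound in \cite{BJKM}, together with Alon's bound on degeneracy in terms of $\chi_\ell$ \cite{A2}, gives $f(k)\leq 2^{O(k)}$. For factors with at most $2^k$ vertices, such as ours, a short argument in section \ref{sec:upper} replaces this exponential bound by $4k^2$.

\begin{restateupper}
All graphs $G$ and $H$ satisfy
\[ \chi_\ell(G\cp H)\leq\ceil{2\chi(H)\bigl(\chi_\ell(G)+\log|V(H)|\bigr)}. \]
\end{restateupper}

\begin{question}
Is $f(k)=\Theta(k\log k)$? Is there a linear bound when both factors are bipartite?
\end{question}

\section{Construction}\label{sec:construction}

Let $m$ be a large integer; the inequalities in this section and the next are claimed only for large $m$. The indices $i$ and $j$ always range over $\{0,\dotsc,m-1\}$.

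Let $\cP=\mathbb{F}_2^{5m}$ and $N=|\cP|=2^{5m}$. The elements of $\cP$ are \emph{points}, and a translate of a $j$-dimensional linear subspace is a \emph{$j$-flat}. A \emph{flag} is a chain $F=(F_0\subset F_1\subset\dotsb\subset F_{m-1})$ in which each $F_j$ is a $j$-flat. Let $\cF$ be the set of flags. We need the following facts, where probabilities refer to a uniformly random flag $F$.
\begin{itemize}
\item The translates of a $j$-dimensional subspace form a \emph{parallel class}, which partitions $\cP$ into $N/2^j$ flats of size $2^j$.
\item A flag is determined by a sequence of $m$ points, so $|\cF|\leq N^m$.
\item Every point $p$ satisfies $\Pr(p\in F_j)=2^j/N$.
\item Any two distinct points $p$ and $p'$ satisfy
\begin{equation}\label{eq:pair}
\Pr(p\in F_i\text{ and }p'\in F_j)\leq 2^{i+j}/N^2.
\end{equation}
\end{itemize}
The last two facts hold because the affine group permutes the flags and is transitive on ordered pairs of distinct points. In particular, for $i\leq j$ the probability in \eqref{eq:pair} is exactly $2^i(2^j-1)/(N(N-1))$.

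Set
\[ t=m^3,\qquad z_j=2^jt,\qquad n=2^{tN}. \]
Note that $|\cF|\leq2^t\leq2^{z_j}$ and $n\geq2^{100z_j}$ for every $j$.

The graph $G$ has vertex set $\cF\times[n]$, and we call $V_F=\{F\}\times[n]$ the \emph{block} of $F$. For each $j$, define a simple graph $G_j$ on this vertex set as follows. For every unordered pair of flags $F,F'$ with $F_j\cap F'_j=\emptyset$, join $V_F$ to $V_{F'}$ by the union of $2^{5z_j}$ perfect matchings. Let $G=G_0\cup\dotsb\cup G_{m-1}$. We fix the matchings according to the next lemma, whose proof is a standard first-moment calculation.

\begin{lemma}\label{lem:matchings}
The matchings can be chosen so that the following hold for every $j$.
\begin{enumerate}
\item[(a)] If $F_j\cap F'_j=\emptyset$, and $X\subseteq V_F$ and $Y\subseteq V_{F'}$ each have size at least $2^{-2z_j}n$, then $G_j$ has an edge between $X$ and $Y$.
\item[(b)] If $Z\subseteq V(G)$ has size at most $2^{-19z_j}n$, then every $U\subseteq V(G)$ spans at most $2|U|$ edges of $G_j$ that have an end in $Z$.
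\end{enumerate}
\end{lemma}

\begin{proof}
Choose all matchings independently and uniformly at random. Fix $j$, and write $z=z_j$ and $d=2^{5z}$. It suffices to show that each of (a) and (b) fails with probability less than $1/(2m)$.

For $X$ and $Y$ as in (a), a single matching has no edge between them with probability at most $(1-|Y|/n)^{|X|}\leq\exp(-2^{-4z}n)$. So (a) fails with probability at most $|\cF|^24^n\exp(-2^zn)<1/(2m)$.

A single matching contains $s$ prescribed disjoint edges with probability at most $(n-s)!/n!\leq(e/n)^s$. Summing over the ways of assigning edges to matchings, we see that $G_j$ contains any $s$ prescribed edges with probability at most $(ed/n)^s$. Hence the probability that some set of $u$ vertices spans at least $2u$ edges of $G_j$ is at most
\[
\binom{2^zn}{u}\binom{\binom u2}{2u}\left(\frac{ed}{n}\right)^{2u}
\leq\left(\frac{e2^zn}{u}\cdot\frac{e^2u^2}{16}\cdot\frac{e^2d^2}{n^2}\right)^u
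\leq\left(\frac{10\cdot2^{11z}u}{n}\right)^u.
\]
For $1\leq u\leq2^{-12z}n$, the last base is at most $1/2$. The sum over these $u$ is therefore at most
\[ \frac{10\cdot2^{11z}}{n}\sum_{u\geq1}u2^{1-u}=\frac{40\cdot2^{11z}}{n}<\frac1{2m}. \]
Suppose that there is no such set for any $u$ in this range, and let $Z$ be as in (b). The maximum degree of $G_j$ is at most $|\cF|d\leq2^{6z}$, so $Z$ and its neighbors in $G_j$ form a set $Z'$ of size at most $2^{-12z}n$. The edges counted in (b) lie within $U\cap Z'$, so there are at most $2|U\cap Z'|$ of them.
\end{proof}

For the second factor we need only part of $G$. Fix linear subspaces $W_0\subset\dotsb\subset W_{m-1}$ with $\dim W_j=j$. For $h\in\cP$, let $h+W$ denote the flag whose $j$-flat is $h+W_j$. Let $H$ be the subgraph of $G$ induced by the $N$ blocks $V_{h+W}$.

Two blocks $V_{h+W}$ and $V_{h'+W}$ are joined in $G_j$ exactly when $h$ and $h'$ lie in different flats of the parallel class of $W_j$. Informally, then, $G_j$ behaves on $V(H)$ like a complete multipartite graph with $r=N/2^j$ parts of size $s=2^{\Theta(z_j)}$, and $r\log s$ has order $tN$ for each of the $m$ values of $j$.

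\section{Proof of Theorem \ref{thm:main}}

We first show that $G$ needs lists only of order $tN$. Each vertex keeps the colors that its block likes best, and the remaining conflicts form a sparse graph. This method is in the spirit of the preference orders of M\'eroueh and Thomason \cite{MT}.

\begin{lemma}\label{lem:factor}
$\chi_\ell(G)\leq32tN$.
\end{lemma}

\begin{proof}
Let each vertex $v$ have a list $L(v)$ of size $32tN$. Assign to each color $\gamma$ an independent uniformly random point $\omega(\gamma)$. For $v\in V_F$, put
\[ L_j(v)=\{\gamma\in L(v):\omega(\gamma)\in F_j\}, \]
and let $Z_j$ be the set of vertices $v$ with $|L_j(v)|<t$. The size of $L_j(v)$ is binomial with mean $32z_j$, so
\[ \Pr(v\in Z_j)\leq2^t\,\Ex\,2^{-|L_j(v)|}\leq2^te^{-16z_j}\leq2^{-22z_j}. \]
Thus $\Ex|Z_j|\leq2^{-21z_j}n$. Since $\sum_j2^{-2z_j}<1$, Markov's inequality lets us fix $\omega$ so that $|Z_j|\leq2^{-19z_j}n$ for all $j$.

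Let $L'(v)=L_j(v)$ for the least $j$ with $v\notin Z_j$, and let $L'(v)=L(v)$ if there is no such $j$. Then $|L'(v)|\geq t$. Since the flats of a flag are nested, $L'(v)\subseteq L_j(v)$ for \emph{every} $j$ with $v\notin Z_j$. An edge of $G_j$ joins blocks with disjoint $j$-flats, so if neither end is in $Z_j$, then its ends have disjoint lists in $L'$.

It is therefore enough to color from $L'$ the spanning subgraph that consists, for each $j$, of the edges of $G_j$ with an end in $Z_j$. By Lemma \ref{lem:matchings}(b), each set $U$ spans at most $2m|U|$ edges of this subgraph. So the subgraph is $4m$-degenerate, and it can be colored greedily because $t>4m$.
\end{proof}

We turn to the product. Say that a flag $F$ is \emph{$j$-heavy} for a set $I\subseteq V(G)$ if $|I\cap V_F|\geq2^{-2z_j}n$. The heavy flags of an independent set are essentially described by one point, which is the same in all dimensions. The proof uses the familiar fact, going back to Erd\H{o}s, Ko, and Rado \cite{EKR}, that an intersecting family of small sets with no common element has few members.

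\begin{lemma}\label{lem:center}
Let $I$ be an independent set in $G$.
\begin{enumerate}
\item[(a)] There is a point $p$ such that, for each $j$, the proportion of flags $F$ that are $j$-heavy for $I$ and have $p\notin F_j$ is at most $2^{4m}/N^2$.
\item[(b)] If $I\subseteq V(H)$, then there is a point $q$ such that $h\in q+W_j$ whenever $h+W$ is $j$-heavy for $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cH_j$ be the family of $j$-heavy flags. Then $\cH_0\subseteq\dotsb\subseteq\cH_{m-1}$, and Lemma \ref{lem:matchings}(a) gives $F_j\cap F'_j\neq\emptyset$ for all $F,F'\in\cH_j$.

For (a), call $\cH_j$ \emph{large} if $|\cH_j|/|\cF|>2^{4m}/N^2$. We claim that if $\cH_j$ is large, then the $j$-flats of its members have a common point $p_j$. Suppose not. Fix $E\in\cH_j$, and for each $p\in E_j$ choose $E^p\in\cH_j$ with $p\notin E^p_j$. For each $F\in\cH_j$, the flat $F_j$ contains some $p\in E_j$ and some $p'\in E^p_j$, and these two points are distinct. There are at most $2^{2j}$ such pairs $(p,p')$, so \eqref{eq:pair} gives $|\cH_j|/|\cF|\leq2^{4j}/N^2$, a contradiction.

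Now suppose that $i<j$ and that $\cH_i$ and $\cH_j$ are large. Every $F\in\cH_i$ has $p_i\in F_i$ and $p_j\in F_j$. If $p_i\neq p_j$, then \eqref{eq:pair} contradicts the largeness of $\cH_i$. So all the points $p_j$ are equal, and we take $p$ to be their common value. If no $\cH_j$ is large, any point will do.

For (b), choose $q$ to maximize $|I\cap V_{q+W}|$. If $h+W$ is $j$-heavy, then so is $q+W$. The parallel flats $h+W_j$ and $q+W_j$ then meet, and hence coincide.
\end{proof}

The next lemma limits the number of dimensions in which one color can be useful to both factors. Each of the $m$ terms on the left can be made of order $1$ on its own, but their sum is bounded.

\begin{lemma}\label{lem:sum}
Let $a:\cP\to\cP$ and $b:\cF\to\cP$ be any functions. If $F\in\cF$ and $h\in\cP$ are independent and uniformly random, then
\[ \sum_j\frac{N}{2^j}\Pr\bigl(a(h)\in F_j\text{ and }h\in b(F)+W_j\bigr)\leq\sqrt{50}. \]
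\end{lemma}

\begin{proof}
For each point $p$, define a function of $F$ by
\[ \sigma_p=\sum_{j\,:\,p\in F_j}2^{-j}\,\bigl|a^{-1}(p)\cap(b(F)+W_j)\bigr|, \]
and let $\sigma=\sum_p\sigma_p$. The sum in the statement equals $\Ex\,\sigma$, so it suffices to show that $\Ex\,\sigma^2\leq50$.

Fix $p$ and let $w=|a^{-1}(p)|$. The term of $\sigma_p$ indexed by $j$ is at most $\min\{1,w2^{-j}\}$, and it is present with probability $2^j/N$. By the triangle inequality for the $L^2$ norm,
\[
\bigl(\Ex\,\sigma_p^2\bigr)^{1/2}\leq\frac1{\sqrt N}\sum_j\min\{2^{j/2},w2^{-j/2}\}
\leq\frac{2}{1-2^{-1/2}}\sqrt{\frac wN}\leq7\sqrt{\frac wN}.
\]
Here we split the sum according to whether $2^j\leq w$; each part is a geometric series whose largest term is at most $\sqrt w$. The sets $a^{-1}(p)$ partition $\cP$, so $\sum_p\Ex\,\sigma_p^2\leq49$.

For the cross terms, we have
\[ \sum_{p\neq p'}\sigma_p\sigma_{p'}=\sum_{i,j}2^{-i-j}\,T_{ij}, \]
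where $T_{ij}$ counts the pairs $(h,h')\in(b(F)+W_i)\times(b(F)+W_j)$ that satisfy
\begin{equation}\label{eq:cross}
a(h)\neq a(h'),\qquad a(h)\in F_i,\qquad a(h')\in F_j.
\end{equation}
Whatever the value of $b(F)$, each pair counted has $h-h'\in W_{m-1}$. This condition does not involve $F$, and at most $2^mN$ pairs satisfy it. By \eqref{eq:pair}, any fixed pair satisfies \eqref{eq:cross} with probability at most $2^{i+j}/N^2$. Hence $\Ex\,T_{ij}\leq2^{i+j}2^m/N$, and the cross terms have total expectation at most $m^22^m/N\leq1$.
\end{proof}

As in Alon's lower bound \cite{A1}, the lists will be random. Let $\kappa=mtN/64$, and let $\cC$ be a set of $3\kappa$ colors.

\begin{lemma}\label{lem:lists}
There are $\kappa$-element sets $L(\alpha,\beta)\subseteq\cC$, for $\alpha,\beta\in[n]$, with the following property. For every $j$ and all $A_1,\dotsc,A_n,B_1,\dotsc,B_n\subseteq\cC$, if the average of $|A_\beta\cap B_\alpha|$ over all pairs $(\alpha,\beta)$ is at most $z_j/2$, then $L(\alpha,\beta)$ is disjoint from $A_\beta\cap B_\alpha$ for at least $2^{-z_j}n^2/4$ pairs.
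\end{lemma}

\begin{proof}
Choose the sets $L(\alpha,\beta)$ independently and uniformly at random. Each of them avoids a given set of $s\leq\kappa$ colors with probability
\[ \prod_{u=0}^{s-1}\frac{2\kappa-u}{3\kappa-u}\geq2^{-s}. \]
Fix $j$ and sets $A_\beta,B_\alpha$ satisfying the hypothesis. At least half of the pairs have $|A_\beta\cap B_\alpha|\leq z_j\leq\kappa$. So the number of pairs for which $L(\alpha,\beta)$ avoids $A_\beta\cap B_\alpha$ is a sum of independent indicators with mean at least $2^{-z_j}n^2/2$. By the Chernoff bound, it is less than half its mean with probability at most $\exp(-2^{-z_j}n^2/16)\leq\exp(-n^{3/2})$. There are at most $m2^{6\kappa n}$ choices of $j$ and the sets $A_\beta,B_\alpha$, and this is less than $\exp(n^{3/2})$ because $\kappa\leq(\log n)^2$.
\end{proof}

\begin{lemma}\label{lem:product}
$\chi_\ell(G\cp H)>\kappa$.
\end{lemma}

\begin{proof}
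Write a vertex of $G\cp H$ as $(x,y)$, where $x=(F,\alpha)$ and $y=(h+W,\beta)$, and give it the list $L(\alpha,\beta)$ from Lemma \ref{lem:lists}. Suppose that $\varphi$ is a proper coloring from these lists. For each color $\gamma$, the sets
\[ I_\gamma(y)=\{x':\varphi(x',y)=\gamma\}\qquad\text{and}\qquad J_\gamma(x)=\{y':\varphi(x,y')=\gamma\} \]
are independent in $G$ and in $H$, respectively. Let $S_j(x,y)$ be the set of colors $\gamma$ such that $F$ is $j$-heavy for $I_\gamma(y)$ and $h+W$ is $j$-heavy for $J_\gamma(x)$. Taking $(x,y)$ uniformly at random, we estimate
\[ \Sigma=\sum_j\frac N{2^j}\,\Ex\,|S_j(x,y)| \]
in two ways.

First fix $j$, $F$, and $h$, and let $\alpha$ and $\beta$ vary. Let $A_\beta$ be the set of colors $\gamma$ such that $F$ is $j$-heavy for $I_\gamma(y)$; this set does not depend on $\alpha$. Likewise, let $B_\alpha$ be the set of colors $\gamma$ such that $h+W$ is $j$-heavy for $J_\gamma(x)$. Then $S_j(x,y)=A_\beta\cap B_\alpha$. For each $\beta$ and each $\gamma\notin A_\beta$, fewer than $2^{-2z_j}n$ values of $\alpha$ have $\varphi(x,y)=\gamma$. So at most $3\kappa2^{-2z_j}n^2$ pairs $(\alpha,\beta)$ have $\varphi(x,y)\notin A_\beta$, and the same bound holds for $B_\alpha$. Since $\varphi(x,y)\in L(\alpha,\beta)$, the number of pairs for which $L(\alpha,\beta)$ avoids $A_\beta\cap B_\alpha$ is at most
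\[ 6\kappa2^{-2z_j}n^2<2^{-z_j}n^2/4, \]
where we used $24\kappa<2^t$. By Lemma \ref{lem:lists}, the average of $|S_j(x,y)|$ over $\alpha$ and $\beta$ exceeds $z_j/2$. This holds for all $j$, $F$, and $h$, so
\[ \Sigma>\sum_j\frac N{2^j}\cdot\frac{z_j}2=\frac{mtN}2=32\kappa. \]

Next fix $\gamma$, $\alpha$, and $\beta$, and let $F$ and $h$ vary. Now $y$ depends only on $h$, and $x$ depends only on $F$. Let $a(h)$ be the point given by Lemma \ref{lem:center}(a) for $I_\gamma(y)$, and let $b(F)$ be the point given by Lemma \ref{lem:center}(b) for $J_\gamma(x)$. If $\gamma\in S_j(x,y)$, then $h\in b(F)+W_j$ and $F$ is $j$-heavy for $I_\gamma(y)$. For each $h$, the probability that $F$ is $j$-heavy for $I_\gamma(y)$ and $a(h)\notin F_j$ is at most $2^{4m}/N^2$. So Lemma \ref{lem:sum} gives
\[
\sum_j\frac N{2^j}\Pr_{F,h}\bigl(\gamma\in S_j(x,y)\bigr)
\leq\sqrt{50}+\sum_j\frac N{2^j}\cdot\frac{2^{4m}}{N^2}
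\leq\sqrt{50}+2^{1-m}<8.
\]
Averaging over $\alpha$ and $\beta$ and summing over the $3\kappa$ colors, we get $\Sigma<24\kappa$, a contradiction.
\end{proof}

It remains to compare Lemmas \ref{lem:factor} and \ref{lem:product}.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, for every sufficiently large $k$, some graph $G$ on at most $2^k$ vertices has $\chi(G)=\chi_\ell(G)=k$ and
\[ \chi_\ell(G\cp G)\geq ck\log k. \]
\end{theorem}

\begin{proof}
Put $k_m=32tN=32m^32^{5m}$, and take the largest $m$ with $k_m\leq k$. For large $k$ we have $k<k_{m+1}\leq64k_m$, and hence $\log k\leq4m$. Let $G$ and $H$ be the graphs of section \ref{sec:construction} for this $m$, and let $G'$ be the disjoint union of $G$ and $K_k$. Then $G'$ has at most $2^{t+tN}+k\leq2^k$ vertices, and $\chi(G')=\chi_\ell(G')=k$ by Lemma \ref{lem:factor}. Since $G'\cp G'$ contains $G\cp H$, Lemma \ref{lem:product} gives
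\[ \chi_\ell(G'\cp G')>\frac{mtN}{64}=\frac{mk_m}{2^{11}}\geq2^{-19}\,k\log k. \]
So $G'$ is the required graph.
\end{proof}

\section{Upper bound}\label{sec:upper}
The following bound is a routine application of the random partition of the colors used in \cite{A1}. It shows that $\chi_\ell(G\cp H)\leq4k^2$ when $G$ and $H$ are $k$-choosable and $H$ has at most $2^k$ vertices.

\begin{theorem}\label{thm:upper}
All graphs $G$ and $H$ satisfy
\[ \chi_\ell(G\cp H)\leq\ceil{2\chi(H)\bigl(\chi_\ell(G)+\log|V(H)|\bigr)}. \]
\end{theorem}

\begin{proof}
Let $k=\chi_\ell(G)$ and $r=\chi(H)$, and let $\psi:V(H)\to[r]$ be a proper coloring. Suppose that each vertex of $G\cp H$ has a list of the stated size. For each $x\in V(G)$, choose a uniformly random map $\omega_x$ from the colors to $[r]$. Let $L'(x,y)$ consist of the colors $\gamma$ in the list of $(x,y)$ with $\omega_x(\gamma)=\psi(y)$. The size of $L'(x,y)$ is binomial with mean at least $2(k+\log|V(H)|)$, so
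\[ \Pr\bigl(|L'(x,y)|<k\bigr)\leq2^k\,\Ex\,2^{-|L'(x,y)|}\leq\frac{(2/e)^k}{|V(H)|}<\frac1{|V(H)|}. \]
Thus, separately for each $x$, we can fix $\omega_x$ so that $|L'(x,y)|\geq k$ for all $y$. Now color each copy of $G$ from the lists $L'$. If $yy'\in E(H)$, then $L'(x,y)$ and $L'(x,y')$ are disjoint, so the resulting coloring of $G\cp H$ is proper.
\end{proof}

\section{Remarks}
The conjecture also fails for factors of arbitrarily large girth. All of our lemmas hold for every $n\geq2^{tN}$, and the proof of Lemma \ref{lem:matchings}(a) works equally well for sets of half the stated size. Fix $m$ and $g$, and let $n$ tend to infinity. The expected number of cycles of length at most $g$ in the random graph $G$ stays bounded, so with high probability all of them can be destroyed by deleting at most $\sqrt n$ edges. The remaining graph still satisfies both parts of Lemma \ref{lem:matchings}, and hence Lemmas \ref{lem:factor} and \ref{lem:product}.

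A second conjecture in \cite{BJKM} states that $\chi_\ell(G\cp H)\leq\Delta+o(\Delta)$ when both factors have maximum degree at most $\Delta$. That conjecture is true. The copies of $G$ and $H$ in the product pairwise share at most one vertex, and each vertex lies in two of them, so it follows from the theorem of Kelly, K\"uhn, and Osthus \cite{KKO} on unions of nearly disjoint graphs.

\end{document}
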